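\documentclass[aps,letterpaper,10pt,twocolumn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,braket}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Resource-effective Quantum Key Distribution with an undisclosed basis: secret key from multi-photon pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Most Quantum Key Distribution (QKD) systems in the field use attenuated lasers and threshold detectors. In the decoy-state BB84 protocol multi-photon pulses give no secret key, which caps the rate at $\eta/e$ bits per pulse for a transmittance $\eta$. Here we prove that this cap can be exceeded, in the presence of noise and against coherent attacks, if the transmitter keeps a biased basis choice undisclosed and the key is made from the receiver's outcomes. With the four BB84 states, the single-photon rate of infinite-decoy BB84 is strictly exceeded at every noise level. With states covering the Poincar\'e sphere, the asymptotic high-loss rate exceeds that of the infinite-decoy six-state protocol by 31\% at a Quantum Bit Error Rate (QBER) of 1\%, and approaches $\eta/(2\ln2)\approx1.96\,\eta/e$ without errors. We also derive a closed-form finite key length. For the optics and statistics of the Padua field trial, it projects 14.5~kbps in place of the reported 11.5~kbps. All results are analytical.
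\end{abstract}

\maketitle

\section{Introduction}

The adoption of Quantum Key Distribution (QKD)~\cite{BB84} depends on how much key can be obtained from simple equipment. Laser pulses, protected by decoy states~\cite{decoy}, are the usual choice. A representative example is the field trial of Avesani \textit{et al.} in Padua~\cite{Avesani}, where a self-stabilized polarization encoder and qubit-based synchronization delivered 11.5~kbps over a 9~dB urban link, with a three-state, one-decoy protocol~\cite{Rusca}. Recent analyses have tightened the decoy estimates and relaxed the device assumptions~\cite{recent}. However, once the bases are announced, multi-photon pulses carry no secrecy. For a mean photon number $\mu$ and an overall transmittance $\eta$, single photons supply at most $\eta\mu e^{-\mu}\le\eta/e$ bits per pulse. This is known as the coherent-state limit, and a quantum-dot source has been used to overcome it~\cite{Zhang}.

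Changing the announcements can protect multi-photon pulses, as in SARG04~\cite{SARG}. The closest work to ours is that of Grosshans and Grazioso~\cite{Grosshans,Grazioso}, who introduced the idea of replacing sifting with reverse reconciliation. They considered equiprobable states on a great circle and error-free channels in the asymptotic regime. They obtained about $0.32\eta$ with four states and decoys, and rates tending towards $\eta/2$ with many states. Ref.~\cite{Grosshans} lists multi-photon attacks with noise, finite keys and an unbalanced version as open directions. More recently, Wang, Corrigan and L\"utkenhaus~\cite{Wang} numerically studied BB84 without basis announcements and without decoys, and found no significant advantage on lossy or depolarizing channels.

Here we analyze the unbalanced protocol with decoys, noise and coherent attacks. We derive closed-form entropy bounds for multi-photon pulses and a finite key length, which we apply to the Padua system. We then show that the protocol improves on the single-photon rate with infinitely many decoys. Finally, we extend it to the whole Poincar\'e sphere, where its error-free rate exceeds $\eta/2$ and its rate stays above $\eta/e$ up to a Quantum Bit Error Rate (QBER) of $0.9\%$. To our knowledge, this is the first proof that phase-randomized, polarization-encoded laser pulses and threshold detectors can pass that limit on a noisy channel.

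\section{Setup}

The transmitter (Alice) emits phase-randomized coherent pulses. She independently chooses an intensity $k$, with probability $p_k$, and a polarization $x$, with probability $p(x)$. The key basis is $\K=\{\ket0,\ket1\}$ and the check basis is $\C=\{\ket D,\ket A\}$, with $\ket D,\ket A=(\ket0\pm\ket1)/\sqrt2$. Each key state has probability $(1-w)/2$ and each check state has probability $w/2$, where $0<w<1$. In the Padua transmitter, $\ket0$ and $\ket1$ are the circular polarizations, up to phases. The fourth state $\ket A$ requires a phase difference of $\pi$ in the iPOGNAC encoder~\cite{Avesani}, hence one more drive level but no new optics.

The receiver (Bob) is modeled as a basis-independent filter that accepts or rejects each pulse, followed by a qubit measurement in $\K$ or $\C$, with probabilities $p_\K$ and $p_\C$. With identical memoryless detectors, and a random bit assigned to double clicks, this model holds for an active basis choice with any bias. It also holds for a passive 50:50 choice if clicks in both arms are rejected~\cite{squash}. Temporal filtering is part of the filter, and public synchronization pulses are excluded.

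After the transmission, Bob announces the $N$ accepted rounds and his bases. In his check rounds, the intensity, the polarization and the outcome are disclosed. In his key rounds, \emph{Alice discloses nothing}. We call $c_i$ the public record of round $i$. The raw key consists of all of Bob's outcomes in $\K$, including those for which Alice sent a check state. Bob sends a syndrome of $\lambda_{\rm EC}$ bits, and Alice decodes it, treating her check states as erasures. A hash comparison confirms correctness and publishes $\lambda_{\rm conf}$ bits, verdict included. Both lengths are determined by the public records. The key is then extracted with a strongly two-universal hash function.

The gain has a simple origin. An eavesdropper (Eve) who keeps one photon of a pair cannot tell whether it is a key state, which fixes Bob's outcome, or a check state, which does not. Her resulting uncertainty is of order $w\log(1/w)$, whereas the erasures cost only of order $w$. Throughout, logarithms are in base 2 and $h$ is the binary entropy.

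\section{Key Rate Results}

We assign a \emph{score} $s(c)$ to each record, with $s=0$ in key rounds. The score is \emph{valid} if $\langle s\rangle\le p_\K H(Y|E)$ for every attack on one accepted round, where $Y$ is Bob's outcome in $\K$ and $E$ is Eve's quantum system.

\textbf{Result 1.} \textit{Let $0<\theta\le0.1$ and $\kappa=1-2^{-\theta}$, and let $s$ be a valid score with $\kappa s>-1$. A key of length}
\begin{align}
\ell=\Big\lfloor&\frac1\theta\sum_{i=1}^N\log\big(1+\kappa s(c_i)\big)-6\theta p_\K N\nonumber\\
&-\frac1\theta\log\frac1{\epsilon_{\rm sec}}-\lambda_{\rm EC}-\lambda_{\rm conf}\Big\rfloor,\label{eq:ell}
\end{align}
\textit{or no key if this is negative, is $\epsilon_{\rm sec}$-secret against coherent attacks. A valid score is}
\begin{equation}
s=\frac{p_\K}{wp_\C}\,(a_k-\delta\,b)\label{eq:score}
\end{equation}
\textit{when both parties chose $\C$, and zero otherwise. Here $b=1$ for an error and $b=0$ otherwise, $\delta>0$, and $\bar a_n=\sum_kP(k|n)a_k$ must not exceed $A_n$ for any photon number $n$, where}
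\begin{align}
A_0&=\delta/2,\qquad A_1=1-\log(1+2^{-\delta}),\nonumber\\
A_2&=\frac{u+v}2-\frac{(u-v)^2}{8\beta},\label{eq:A}\\
A_n&=w\big[1-\log(1+2^{-\delta/w})\big]\quad(n\ge3).\nonumber
\end{align}
\textit{In $A_2$, $L>0$ is any number for which $\beta=\delta/2-Lw/(1+w)$ is positive, and}
\begin{equation*}
u=\log\frac{1+w}{1+w2^{-L}},\qquad v=w\log\frac{1+w}{w+2^{-L}}.
\end{equation*}

The proof is in Appendices~\ref{app:round} and~\ref{app:finite}. The use of weighted R\'enyi entropies in the finite-key step follows Refs.~\cite{Fawzi,weighted}, while the two-photon bound is new.

As an example, we take the one-hour run of Ref.~\cite{Avesani}. It had $N=2.7\cdot10^8$, $p_\K=1/2$, intensities $\mu=0.487$ and $\nu=0.109$, QBERs of $2.0\%$ in $\K$ and $1.1\%$ in $\C$, and $\epsilon_{\rm sec}=10^{-10}$. We choose $w=0.1$ and $p_\nu=0.3$, and assume that $N$ and the QBERs are unchanged. The reported $0.5\%$ noise contribution to the QBER corresponds to $1\%$ of the detections being independent of the pulse. Taking the others proportional to the intensity, the fraction of detections that come from decoys is
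\begin{equation*}
0.99\,\frac{0.3\nu}{0.3\nu+0.7\mu}+0.01\cdot0.3=0.08965 .
\end{equation*}
We set $\delta=6.2$, $L=11$, $a_\nu=8$ and $a_\mu=-0.005$. The odds $P(\nu|n)/P(\mu|n)=\frac37e^{\mu-\nu}(\nu/\mu)^n$ give
\begin{equation*}
\begin{array}{c|cccc}
n&0&1&2&3\\\hline
P(\nu|n)&0.38478&0.12280&0.03038&0.00696\\
\bar a_n&3.0752&0.9780&0.2382&0.0507\\
A_n\ge&3.1&0.9805&0.2387&0.0999
\end{array}
\end{equation*}
Since $\bar a_n$ decreases with $n$, the score is valid. Its averages over the run are $\langle s\rangle\ge0.3222$ and $\langle s^2\rangle\le31$. With $\theta=10^{-4}$, and $\ln(1+y)\ge y-0.51y^2$ for $|y|\le0.01$, the first term of Eq.~\eqref{eq:ell} exceeds $0.3210N$. The next two terms together cost less than $0.0016N$.

The Shannon limit for error correction is $w+(1-w)h(0.02)=0.227$ per raw bit. We allow $0.25$, an inefficiency of $1.10$, so that $\lambda_{\rm EC}=0.125N$. The term $\lambda_{\rm conf}$ is negligible. Therefore $\ell\ge0.194N$, which is a secret key rate of at least
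\begin{equation}
14.5\ \text{kbps},
\end{equation}
$26\%$ above the reported value.

Part of this gain comes from estimating all photon numbers jointly. With announced bases, the same method ($\bar a_1=A_1$, $\bar a_2=0$, $\delta=7.7$) gives about 13.4~kbps before finite-size corrections, against 14.8~kbps here. The next two results isolate the gain that no improved estimate of the single-photon contribution can provide.

Consider a channel that behaves equally in the two bases. Let $d_n$ be the probability that a signal pulse has $n$ photons and is accepted, and $Q_n\le1/2$ its error rate. Let $d$ and $Q$ be the overall values. Efficient BB84 with infinitely many decoys and reconciliation inefficiency $f$ has the rate~\cite{decoy}
\begin{equation}
R_{\rm BB84}=p_\K\big[d_1(1-h(Q_1))-fd\,h(Q)\big].\label{eq:bb84}
\end{equation}
We denote by $R$ the supremum of our asymptotic rates per pulse over finite sets of decoys.

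\textbf{Result 2.} \textit{With the four states above,}
\begin{equation}
R\ge R_{\rm BB84}+p_\K w\Big[\frac{d_2}4(1-2Q_2)^2\log\frac1w-fd\Big].\label{eq:strict}
\end{equation}
\textit{Hence $R>R_{\rm BB84}$ for small $w$ whenever $d_2>0$ and $Q_2<1/2$.}

The proof is in Appendix~\ref{app:asym}. Direct reconciliation can add to Eq.~\eqref{eq:bb84} a term $p_\K d_0$ for background clicks on vacuum pulses~\cite{Lo}, which our bound does not recover. The comparison is therefore relevant when such clicks are rare.

Equation~\eqref{eq:A} is sharper at low noise. Without errors we can send $\beta$ and $L$ to infinity, so that $A_2\to\frac{1+w}2h(\frac w{1+w})$. For $f=1$, $p_\K\to1$ and $\eta\to0$, the rate per unit transmittance is then at least $\mu e^{-\mu}[1-w+\mu(A_2-w)]$. At $w=0.1$ and $\mu=1.15$ this is $0.387>1/e$.

The gain is much larger if Alice can prepare any polarization, which requires a second polarization modulator. She now sends
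\begin{equation}
\ket x=\sqrt{1-z}\,\ket0+e^{i\phi}\sqrt z\,\ket1,
\end{equation}
where $z\in[0,1]$ is drawn from a chosen distribution and $\phi$ is uniform over equally spaced values. With a small probability she sends instead one of finitely many tomographic states. Bob actively picks one of three mutually unbiased bases in his check rounds. His detectors are threshold detectors without dark counts, and we do not assume that he receives a qubit.

To evaluate the rate, we consider a channel that transmits each photon with probability $\eta$ and depolarizes it to a QBER $Q$. Let $\pi_j=\big\langle\binom njz^j(1-z)^{n-j}\big\rangle$, and define the symmetric $2\times2$ matrices $M^{n,j}$, for $0\le j<n$, by
\begin{align}
M^{n,j}_{00}&=\pi_j\,[(1-2Q)(n-j)/n+Q],\nonumber\\
M^{n,j}_{11}&=\pi_{j+1}[(1-2Q)(j+1)/n+Q],\label{eq:M}\\
M^{n,j}_{01}&=(1-2Q)\sqrt{\pi_j\pi_{j+1}(n-j)(j+1)}\,/n.\nonumber
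\end{align}
With $S(M)=-\Tr M\log M$, we set $C(M)=S(\diag M)-S(M)$ and $h_n=\sum_jC(M^{n,j})$.

\textbf{Result 3.} \textit{For every $\gamma>0$ there is a protocol with finitely many polarizations and decoys, secure against coherent attacks, whose asymptotic rate with ideal reconciliation is at least $(r-\gamma)\eta$ for all small $\eta$, where}
\begin{equation}
r=\mu\Big[\sum_{n\ge1}\frac{e^{-\mu}\mu^{n-1}}{(n-1)!}\,h_n-\big\langle h\big(Q+(1-2Q)z\big)\big\rangle\Big].\label{eq:r}
\end{equation}
\textit{If $Q=0$ and $z$ is uniform on $[0,1]$, then $r\to1/(2\ln2)$ as $\mu\to\infty$.}

The proof is also in Appendix~\ref{app:asym}. The limit $0.721\eta$ equals the ideal high-loss rate of continuous-variable QKD with coherent states, and is half of the repeaterless capacity~\cite{PLOB}. Here it is reached without a phase reference or homodyne detection.

\begin{table}[t]
\caption{\label{tab}Asymptotic high-loss rates in units of $\eta$, for $w=0.3$. The values of $h_n$ and $r$ are lower bounds. The reference rates are $\max_\mu\mu[e^{-\mu}H-h(Q)]$, with $H=1-h(Q)$ for BB84 and $H=h_1$ for the six-state protocol. They assume infinitely many decoys and no sifting loss.}
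\begin{ruledtabular}
\begin{tabular}{lccc}
QBER $Q$&0&1\%&2\%\\\hline
$\mu$&2.3&1.7&1.3\\
$h_1$&1&0.944&0.899\\
$h_2$&0.609&0.571&0.541\\
$h_3$&0.515&0.480&0.453\\
$h_4$&0.441&0.409&0.385\\
$h_5$&0.388&0.359&0.337\\\hline
This work, $r$&0.546&0.360&0.252\\
Six-state&0.368&0.275&0.214\\
BB84&0.368&0.266&0.200\\
Gain over six-state&48\%&31\%&18\%
\end{tabular}
\end{ruledtabular}
\end{table}

A simple distribution already gives a large gain. Table~\ref{tab} uses $z=1/2$ with probability $w=0.3$, and $z=0$ or $z=1$ with equal probability otherwise. The last average in Eq.~\eqref{eq:r} is then $w+(1-w)h(Q)$, and for $n\ge6$ we use $h_n\ge w(1-h(Q))$ (Appendix~\ref{app:asym}).

Each $h_n$ is convex in $Q$, nonnegative and zero at $Q=1/2$, so it is nonincreasing. Combining the entropies at $1\%$ with the reconciliation cost at $0.9\%$ gives $r\ge0.3685>1/e$ for all $Q\le0.9\%$. In this range, the noisy protocol outperforms every protocol that draws secrecy only from single photons of the same kind of source, even one that has no errors.

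\section{Conclusions}

We have shown that the $\eta/e$ limit of polarization-encoded laser pulses is a consequence of announcing the basis. Withholding a biased basis choice turns multi-photon pulses into secret key, with an advantage that survives noise and coherent attacks and reaches a factor of 1.96 without errors. The four-state version needs no new optics in a system like that of Padua.

We performed no experiment. The figure of 14.5~kbps is a projection under the stated assumptions, and we have not shown that it exceeds every possible reanalysis of the original run. As in Ref.~\cite{Avesani}, source flaws and detector memory, including dead time, are outside the security model. The larger gains of Table~\ref{tab} are asymptotic and use many test settings. Finding how much of them remains with few settings and realistic block sizes is the natural next step.

\appendix

\section{Entropy of one round}\label{app:round}

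In the entanglement-based picture, Alice keeps a register holding $n$, $k$ and $x$. Neither Eve nor Bob's filter can move this register out of the support of its initial state. Any pure state of one accepted round therefore has the form
\begin{equation*}
\sum_{n,k,x}\sqrt{P(k|n)p(x)}\,\ket{n,k,x}\otimes K_n\ket x^{\otimes n},
\end{equation*}
where the $K_n$ are linear maps into Bob's qubit and $E$.

Let $\sigma_n=\sum_xp(x)(\ket x\!\bra x)^{\otimes n}$. Let $\mathcal H_n(\sigma)=S(YE)-S(E)$ be evaluated on the unnormalized state $K_n\sigma K_n^\dagger$, and write $H_n=\mathcal H_n(\sigma_n)$. Conditioning on $n$ gives $H(Y|E)\ge\sum_nH_n$. The function $\mathcal H_n$ is nonnegative, concave and homogeneous. It is therefore superadditive and monotone in $\sigma$.

Write $\sigma=\sum_j\ket{\varphi_j}\!\bra{\varphi_j}$, and let $\Gamma$ be the Gram matrix of Eve's vectors $\ket{e_{jy}}=\bra yK_n\ket{\varphi_j}$. Let $\mathcal P$ delete the entries with $y\ne y'$. Then $S(E)=S(\Gamma)$ and $S(YE)=S(\mathcal P\Gamma)$, so $\mathcal H_n(\sigma)$ is the relative entropy $D(\Gamma\|\mathcal P\Gamma)$, as in Ref.~\cite{Coles}. Choose disjoint index pairs $\{(j,0),(j',1)\}$. Pinching onto these pairs and the remaining indices commutes with $\mathcal P$, so data processing gives
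\begin{equation}
\mathcal H_n(\sigma)\ge\sum_{\rm pairs}C(\Gamma_{\rm pair}).\label{eq:pairs}
\end{equation}

The function $C(M)=D(M\|\diag M)$ is convex and homogeneous, hence subadditive. For $M\ge0$ and $B>0$ it satisfies
\begin{align}
C(M)&\ge\Tr M(\log B-\log\diag B),\label{eq:tangent}\\
C(M)&\ge|M_{01}|^2\Lambda(M_{00},M_{11}),\label{eq:quad}
\end{align}
where $\Lambda(a,b)=(\log a-\log b)/(a-b)$. Equation~\eqref{eq:tangent} is a rearrangement of $D(M\|B)\ge D(\diag M\|\diag B)$.

For Eq.~\eqref{eq:quad}, take $M_{00}\ge M_{11}$ and write the eigenvalues as $M_{00}+t_0$ and $M_{11}-t_0$. Then
\begin{align*}
|M_{01}|^2&=\int_0^{t_0}(M_{00}-M_{11}+2t)\,dt,\\
C(M)&=\int_0^{t_0}\log\frac{M_{00}+t}{M_{11}-t}\,dt.
\end{align*}
The ratio of the second integrand to the first is $\Lambda(M_{00}+t,M_{11}-t)$. It increases with $t$, because $\operatorname{artanh}(y)/y$ increases on $(0,1)$. This proves Eq.~\eqref{eq:quad}. Also, $\Lambda(a,b)\ln2=\int_0^\infty dt/[(a+t)(b+t)]$ decreases in each argument.

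We now specialize to four states. Put $\ket{\psi_{0,1}}=(\ket D^{\otimes n}\pm\ket A^{\otimes n})/\sqrt2$. Then $\sigma_n\ge\sum_jr_j\ket{\psi_j}\!\bra{\psi_j}$ with
\begin{equation*}
(r_0,r_1)=\begin{cases}(1/2,\,1/2)&n=1,\\(1/2,\,w/2)&n=2,\\(w/2,\,w/2)&n\ge3.\end{cases}
\end{equation*}
The case $n=2$ is the essential one. There $\ket{\psi_0}=(\ket{00}+\ket{11})/\sqrt2$ lies in the span of the two key states, which add $(1-w)/2$ to its weight.

Let $\ket{g_{jy}}=\bra yK_n\ket{\psi_j}$. Let $G$ be the sum of the Gram matrices of $(g_{00},g_{11})$ and of $(g_{01},g_{10})$. Given that both parties chose $\C$, the probabilities of $n$ photons, and of $n$ photons with an error, are
\begin{equation*}
T_n=\tfrac12\Tr G,\qquad W_n=\tfrac14(\Tr G-2\operatorname{Re}G_{01}).
\end{equation*}
Equation~\eqref{eq:pairs} and subadditivity give $H_n\ge C(M)$, with $M_{jj'}=\sqrt{r_jr_{j'}}\,G_{jj'}$. We claim that
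\begin{equation}
H_n\ge A_nT_n-\delta W_n.\label{eq:linear}
\end{equation}

For $n=0$, this holds because $W_0=T_0/2$. For $n=1$, use Eq.~\eqref{eq:tangent} with $B$ having eigenvalues $1$ and $2^{-\delta}$ on $(1,1)$ and $(1,-1)$. For $n\ge3$, use the same matrix with $\delta/w$ in place of $\delta$.

For $n=2$, let $B$ have eigenvalues $1$ and $2^{-L}$ on $(1,\sqrt w)$ and $(\sqrt w,-1)$. Equation~\eqref{eq:tangent} becomes
\begin{equation*}
H_2\ge\tfrac12(uG_{00}+vG_{11})-\frac{2Lw}{1+w}W_2,
\end{equation*}
that is,
\begin{equation*}
H_2+\delta W_2\ge\tfrac12\Tr\left[G\begin{pmatrix}u+\beta&-\beta\\-\beta&v+\beta\end{pmatrix}\right].
\end{equation*}
The smaller eigenvalue of the last matrix is $\frac{u+v}2+\beta-\sqrt{\beta^2+(u-v)^2/4}\ge A_2$, which proves Eq.~\eqref{eq:linear}.

The score~\eqref{eq:score} has mean $p_\K\sum_n(\bar a_nT_n-\delta W_n)\le p_\K\sum_nH_n$, so it is valid.

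\section{Finite key length}\label{app:finite}

Let $\alpha=1/(1-\theta)$, and let $H_\alpha$ be the optimized sandwiched R\'enyi conditional entropy. Define $Z=2^{-\theta H_\alpha}$ and extend it homogeneously to unnormalized states. This quantity adds over the values of a classical conditioning register. We use four published facts.

(i) For a completely positive map $\Phi$ with a secret and a public output, let $Z_\Phi$ be the supremum of $Z$ over all input states and all side information $E$. Then $Z_{\Phi^{\otimes N}}=Z_\Phi^N$~\cite{Fawzi}.

(ii) For a bit $Y$ and $1<\alpha<1+1/\log5$, $H_\alpha(Y|E)\ge H(Y|E)-(\alpha-1)\log^25$ (Ref.~\cite{DFR}, Lemma B.9).

(iii) Publishing $\lambda$ bits lowers $H_\alpha$ by at most $\lambda$~\cite{Tomamichel}.

(iv) For $1<\alpha\le2$, strongly two-universal hashing to $\ell$ bits gives a trace distance from an ideal key of at most $2^{\theta(\ell-H_\alpha)}$~\cite{Dupuis}.

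Photon numbers can be truncated to make the spaces finite-dimensional. Our bounds do not depend on the cutoff, which is then sent to infinity.

Apply Bob's filter to all pulses and condition on the accepted set. The $N$ remaining rounds are in an arbitrary joint state with Eve, and are measured independently. Let $\Phi$ measure one round, set $Y=0$ if it is a check round, and multiply the branch with record $c$ by $1+\kappa s(c)$.

For $\theta\le0.1$, fact (ii) gives $H_\alpha\ge H-6\theta$. Moreover, $0\le H_\alpha\le1$, and $2^{-\theta y}\le1-\kappa y$ on $[0,1]$. For every input, the output of $\Phi$ thus has
\begin{align*}
Z&=p_\K2^{-\theta H_\alpha(Y|E)}+p_\C+\kappa\langle s\rangle\\
&\le1+\kappa\big[\langle s\rangle-p_\K H(Y|E)\big]+6\kappa\theta p_\K\le2^{6\theta^2p_\K},
\end{align*}
where we used validity and $\kappa\le\theta\ln2$. By (i), summing over the sequences $\mathbf c$ of records,
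\begin{equation*}
\sum_{\mathbf c}P(\mathbf c)\,2^{-\theta H_\alpha(Y^N|E)_{\mathbf c}}\prod_i\big(1+\kappa s(c_i)\big)\le2^{6\theta^2p_\K N}.
\end{equation*}

By (iii) and (iv), the distance of the key from an ideal one is at most
\begin{equation*}
\sum_{\mathbf c:\,\ell>0}P(\mathbf c)\,2^{\theta[\ell+\lambda_{\rm EC}+\lambda_{\rm conf}-H_\alpha(Y^N|E)_{\mathbf c}]}.
\end{equation*}
Inserting Eq.~\eqref{eq:ell} bounds this by $\epsilon_{\rm sec}$. Discarding the key after a negative verdict cannot increase the distance. A two-universal confirmation hash misses a mismatch with probability at most $2^{1-\lambda_{\rm conf}}$. This proves Result 1.

\section{Asymptotic rates}\label{app:asym}

\textit{Weak decoys.} Let $o$ denote the polarization, basis and outcome in a check round. Let $P_n(o)$ be the probability of $n$ photons and $o$, given that Bob checks. Suppose that every attack satisfies $H_n\ge\sum_ol_n(o)P_n(o)$ for $n\le n_0$. We construct a valid score whose mean, on a given channel, approaches $p_\K$ times the sum of these bounds.

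Take decoys of intensity $\mu_j=jt\mu$, for $j=1,\dots,n_0+1$, with $t$ small. For each $m\le n_0$, solve the Vandermonde system
\begin{equation*}
\sum_jc_{mj}(jt)^n=\delta_{mn},\qquad0\le n\le n_0 .
\end{equation*}
Since $c_{mj}\propto t^{-m}$, the same sum is $O(t)$ uniformly in $n>n_0$. Put $\chi_m(\mu_j)=c_{mj}\,p_\mu e^{-\mu}/(p_{\mu_j}e^{-\mu_j})$ and $\chi_m(\mu)=0$. Then
\begin{equation*}
\sum_kP(k|n)\chi_m(k)=P(\mu|n)\sum_jc_{mj}(jt)^n.
\end{equation*}

In check rounds, assign the score
\begin{equation*}
s=\frac{p_\K}{p_\C}\Big[\sum_{m\le n_0}\chi_m(k)\,l_m(o)-\xi t\Big].
\end{equation*}
For a large enough constant $\xi$, independent of $t$ and of the decoy probabilities, every $n>n_0$ contributes a nonpositive mean. Every $n\le n_0$ contributes at most $p_\K P(\mu|n)\sum_ol_n(o)P_n(o)\le p_\K H_n$, because $H_n\ge0$. The score is therefore valid.

With $\theta=N^{-1/2}$, Eq.~\eqref{eq:ell} gives $\ell/N\to\langle s\rangle-\lambda_{\rm EC}/N$. Sending the decoy probabilities to zero, and then $t$, yields the desired mean.

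\textit{Proof of Result 2.} For $n=1$, optimizing $\delta$ in Eq.~\eqref{eq:linear} gives $T_1(1-h(Q_1))$ on the given channel. For $n=2$, we have $M_{00}\le T_2$, $M_{11}\le wT_2$ and $|M_{01}|^2\ge w(T_2-2W_2)^2/4$. Equation~\eqref{eq:quad} then gives
\begin{equation*}
H_2\ge\frac w4\,\frac{(T_2-2W_2)^2}{T_2}\,\log\frac1w .
\end{equation*}
The right side is convex and homogeneous, so its tangent at $W_2=Q_2T_2$ is a linear bound that holds for every attack. Reconciliation costs at most $f[w+h(Q)]$ per raw bit. The construction above, with $n_0=2$, gives Eq.~\eqref{eq:strict}.

\textit{Proof of Result 3.} Fix $n_0$ and a finitely supported distribution of $z$, and use more than $n_0$ values of $\phi$. Let $\ket{n,j}$ be the symmetric state with $j$ of $n$ photons in $\ket1$. If the tomographic states have total probability $\tau$, then for $n\le n_0$
\begin{equation*}
\sigma_n\ge(1-\tau)\sum_j\pi_j\ket{n,j}\!\bra{n,j}.
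\end{equation*}
The projectors $(\ket x\!\bra x)^{\otimes n}$ span all operators on the symmetric subspace. We choose as tomographic states a finite set that does so for every $n\le n_0$.

Bob's measurement commutes with the number of photons that he receives, so we may condition on that number. Consider first one received photon. His three bases span the qubit operators, so every entry of the Gram matrix $\Gamma$ built from $\ket{\varphi_j}=\sqrt{\pi_j}\ket{n,j}$ is a linear function of $P_n$. Apply Eq.~\eqref{eq:pairs} to the pairs $\{(j,0),(j+1,1)\}$, and then Eq.~\eqref{eq:tangent} with $B=M^{n,j}+\epsilon I$. This gives a linear lower bound on $H_n$ for every attack.

On the depolarizing channel, Bob's photon is a noisy copy of one of the $n$ photons. From
\begin{equation*}
\ket{n,j}=\sqrt{\tfrac{n-j}n}\ket0\ket{n-1,j}+\sqrt{\tfrac jn}\ket1\ket{n-1,j-1},
\end{equation*}
the blocks of $\Gamma$ are those of Eq.~\eqref{eq:M}, multiplied by the probability of $n$ photons among the detections. As $\eta\to0$, that probability tends to $e^{-\mu}\mu^{n-1}/(n-1)!$. As $\epsilon\to0$, the bound tends to $(1-\tau)h_n$ times the same probability. The weak-decoy construction turns these bounds into a score for single clicks, which we bound above by some $s_{\max}\ge0$.

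Consider next two or more received photons. The six basis states satisfy $\sum_x(\ket x\!\bra x)^{\otimes2}\le2I$, so a check round gives a double click with probability at least $1/3$. Assigning the score $-2s_{\max}$ to double clicks makes the mean nonpositive in this case, and the full score is valid. On the depolarizing channel, double clicks are a fraction $O(\eta)$ of the detections, so the penalty vanishes as $\eta\to0$ with the protocol fixed.

The detection probability is $\eta\mu+O(\eta^2)$, and ideal reconciliation costs $\langle h(Q+(1-2Q)z)\rangle$ per raw bit in the limit. Taking $n_0$ large, and $\tau$ and $p_\C$ small, gives Eq.~\eqref{eq:r}. General distributions of $z$ follow by continuity.

On this channel $\Gamma$ has no off-diagonal entries outside the chosen pairs, so Eq.~\eqref{eq:pairs} is an equality. Each state with $z=1/2$, taken alone, has entropy $1-h(Q)$. Superadditivity of $\mathcal H_n$ then gives the bound $h_n\ge w(1-h(Q))$ used in Table~\ref{tab}.

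Finally, let $Q=0$ and let $z$ be uniform. Then $\pi_j=1/(n+1)$, and each $M^{n,j}$ has rank one and trace $1/n$. Hence
\begin{equation*}
h_n=\frac1n\sum_{j=1}^nh\Big(\frac j{n+1}\Big).
\end{equation*}
Let $J=\int_0^1h(z)\,dz=1/(2\ln2)$. Since $|h''(z)|=1/[z(1-z)\ln2]$, the trapezoidal rule with step $1/(n+1)$ has error $O(n^{-2}\log n)$ on the inner intervals. The two end intervals contribute the same order. Thus $h_n=J(n+1)/n+O(n^{-2}\log n)$, and $n(h_n-J)\to J$. Equation~\eqref{eq:r} reads
\begin{equation*}
r=\sum_{n\ge1}\frac{e^{-\mu}\mu^n}{n!}\,n(h_n-J),
\end{equation*}
which tends to $J$ as $\mu\to\infty$.

\end{document}
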